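\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A short proof of the torsion bounds for truncated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mathew showed that the identity of the $p$-local spectrum $\tau_{[1,n]}S^0$ has
order $p^{n/(2p-2)+O(1)}$, with explicit constants. We give a short,
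self-contained proof, which determines this order to within one factor of $p$.
The upper bound is a diagram chase with the first few Adem relations. The lower
bound is read off from one coefficient of a Chern character.
\end{abstract}

\maketitle

\section{Introduction}

For a connective spectrum $X$, the kernel and cokernel of the Hurewicz map
\[ \pi_n(X) \to H_n(X;\Z) \]
are killed by an integer that depends only on $n$. Arlettaz \cite{Arlettaz}
found such an integer in terms of the stable stems. Mathew \cite{Mathew} found
the correct rate of growth by estimating the order of the identity map of the
Postnikov section $\tau_{[1,n]}S^0$. Write $\exp_p(\tau_{[1,n]}S^0)$ for the
$p$-adic valuation of this order.

\begin{theorem}[{Mathew \cite[Main theorem]{Mathew}}]\label{old}
For $n \geq 1$ and $p$ an odd prime,
\begin{gather*}
\floor{\frac{n-1}{2}} \leq \exp_2(\tau_{[1,n]}S^0) \leq \ceil{\frac n2}+3, \\
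\floor{\frac{n-1}{2p-2}} \leq \exp_p(\tau_{[1,n]}S^0) \leq
\ceil{\frac{n+3}{2p-2}}+1 .
\end{gather*}
\end{theorem}

His upper bounds rest on the vanishing theorems of Adams and Liulevicius for the
cohomology of the Steenrod algebra. His lower bounds use the $K$-theory of real
projective spaces and of skeleta of $B\Sigma_p$. In this note we prove the
following directly, without quoting any of these results.

\begin{theorem}[Main theorem]\label{main}
Let $p$ be a prime and $n \geq 1$. Put $\epsilon=1$ if $p=2$ and $\epsilon=0$
otherwise. Then
\[
\floor{\frac{n+1}{2p-2}} \leq \exp_p(\tau_{[1,n]}S^0) \leq
\floor{\frac{n+2+\epsilon}{2p-2}} .
\]
\end{theorem}

This contains Theorem~\ref{old}: the lower bound is at least as large, and the
upper bound is smaller by exactly two. Our two bounds differ by at most one. For
odd $p$ they agree unless $2p-2$ divides $n+2$. The estimates for the Hurewicz
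map improve accordingly (Corollary~\ref{hurcor}).

For the upper bound we follow Mathew in using a minimal Adams tower. Each stage
costs one factor of $p$, so we need to gain $2p-2$ in connectivity per stage. An
individual stage can gain less than this. We therefore strengthen the inductive
hypothesis, by requiring a certain sequence of Steenrod operations to be exact on
the bottom one or two degrees of cohomology. The strengthened hypothesis does
advance by $2p-2$ at every stage, by a short diagram chase that is the same at
all primes (Proposition~\ref{step}). The lower bound comes from the coefficient
$1/p!$ in $e^x-1$, applied to smash powers of $\CP^p$.

Iterating Proposition~\ref{step} recovers a vanishing line due to Adams
\cite{AdamsSHT, AdamsPer} and Liulevicius \cite{Liulevicius}; our contribution
there is the proof, not the line. From Adams we keep the idea of working with
modules that are acyclic for the Bockstein. His argument goes on to compute
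$\mathrm{Ext}$ for the mod $2$ Moore spectrum through homological degree four,
to pass to all acyclic modules by a filtration, and to repeat in blocks of four
(see \cite{GI} for an adaptation that follows it closely). The general theorems
of \cite{AD, MW} use sub-Hopf algebras and Margolis homology. Here
Lemma~\ref{adem} and Proposition~\ref{step} take the place of those arguments,
and no $\mathrm{Ext}$ group or spectral sequence appears.

The odd-primary operations that we use are Toda's \cite{Toda}, and exactness
statements like Lemma~\ref{adem} go back to Toda \cite{Toda2, Toda} and Negishi
\cite{Negishi}. We need only the lowest degrees, which we check by hand. Using
the Chern character to bound the degrees of spherical classes is also classical;
compare \cite{AdamsChern} and, for complex projective space, \cite{Mosher}. For
complex and oriented bordism in place of stable homotopy, the analogous sharp
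bounds on the cokernel are due to Buchstaber and Brumfiel; see the introduction
of \cite{Roz}.

\subsection*{Notation}
We fix a prime $p$ and put $q=2p-2$. A spectrum is \emph{$m$-connective} if its
homotopy vanishes below degree $m$, and $[X,Y]$ is the group of homotopy classes
of maps. We write $H^*X$ for mod $p$ cohomology, $\A$ for the mod $p$ Steenrod
algebra, and $\A^+$ for its part of positive degree. Modules are graded left
$\A$-modules and their elements are homogeneous. Let $\beta$ be the Bockstein
and $P=\cP^1$ the first reduced power; for $p=2$ these mean $\Sq^1$ and $\Sq^2$.
Thus $|\beta|=1$ and $|P|=q$.

Besides the Hurewicz theorem, we use the following standard facts.
\begin{enumerate}[(i)]
\item The groups $\pi_i(S^0)$ are finite for $i>0$.
\item The Adem relations hold in $\A=H^*H\F_p$, the admissible monomials form a
basis \cite{SE}, and $H^*H\Z=\A/\A\beta$.
\item The Chern character is multiplicative, commutes with Bott periodicity, and
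carries $\widetilde K^0(S^{2j})$ into $\widetilde H^{2j}(S^{2j};\Z)$ \cite{AH}.
\end{enumerate}

\section{Definitions}

The spectrum $\tau_{[1,n]}S^0$ has finitely many nonzero homotopy groups, all
finite. Its identity map therefore has finite order, and
$\exp_p(\tau_{[1,n]}S^0)$ is the least $s$ such that $p^s$ kills the identity of
$\tau_{[1,n]}S^0_{(p)}$. We recall the link with the Hurewicz map, which is also
the starting point of \cite{Mathew}.

\begin{lemma}\label{hur}
Suppose that $d$ kills the identity of $\tau_{[1,n]}S^0$, and let $X$ be
connective. Then $d$ kills the kernel of the Hurewicz map of $X$ in degree $n$
and its cokernel in degree $n+1$.
\end{lemma}

\begin{proof}
The fiber of $X \to X\wedge H\Z$ is $X\wedge\tau_{\geq1}S^0$, so both groups are
subquotients of $\pi_n(X\wedge\tau_{\geq1}S^0)$. This group injects into
$\pi_n(X\wedge\tau_{[1,n]}S^0)$, because $X\wedge\tau_{\geq n+1}S^0$ is
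$(n+1)$-connective.
\end{proof}

We now set up the inductive hypothesis for the upper bound. Define operations
$\theta_0,\dots,\theta_\ell\in\A$ and integers $e_0,\dots,e_{\ell-1}$ as follows.
\begin{itemize}
\item For $p$ odd, let $\ell=p$ and $\theta_p=\beta$, and let
\[ \theta_i=(i+1)\beta P-iP\beta, \qquad e_i=0 \qquad (0\leq i<p). \]
\item For $p=2$, let $\ell=3$ and
\[ (\theta_0,\theta_1,\theta_2,\theta_3)=(\beta P,\ P,\ P\beta,\ \beta), \qquad
(e_0,e_1,e_2)=(0,1,1). \]
\end{itemize}
In both cases $\theta_0=\beta P$, $\theta_\ell=\beta$, $0\leq e_i\leq\epsilon$,
and
\begin{equation}\label{degrees}
e_{i+1}=q+1+e_i-|\theta_{i+1}| \qquad\text{whenever } i+1<\ell .
\end{equation}

\begin{definition}\label{good}
A module $N$ is \emph{exact at $\theta_i$ through degree $d$} if every $x\in N$
with $|x|\leq d$ and $\theta_ix=0$ lies in $\theta_{i+1}N$. For $m\in\Z$, we call
$N$ \emph{$m$-good} if:
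\begin{enumerate}[(a)]
\item $N$ is \emph{acyclic}, that is, the kernel of $\beta$ on $N$ is $\beta N$;
\item $N$ vanishes in degrees below $m$;
\item $N$ is exact at $\theta_i$ through degree $m+e_i$, for each $0\leq i<\ell$.
\end{enumerate}
\end{definition}

Shifting the grading of $N$ shifts $m$ by the same amount. The signs introduced
by suspension do not affect these conditions.

\section{Upper bounds}

We begin with two facts about the Steenrod algebra.

\begin{lemma}\label{acyclic}
The module $\A$ is acyclic, and so is the positive-degree part of $\A/\A\beta$.
\end{lemma}

\begin{proof}
The admissible monomials fall into pairs $\{a,\beta a\}$; at $p=2$ this uses
$\Sq^1\Sq^{2j}=\Sq^{2j+1}$. Hence $\A$ is acyclic. The submodule $\A\beta$ is
spanned by the admissible monomials that end in $\beta$. In each pair other than
$\{1,\beta\}$, either both members end in $\beta$ or neither does.
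\end{proof}

\begin{lemma}\label{adem}
Let $0\leq i<\ell$. Then $\theta_i\theta_{i+1}=0$, and $\A$ is exact at
$\theta_i$ through degree $q+1+e_i$.
\end{lemma}

\begin{proof}
Let $p$ be odd. Through degree $q+1$, a basis of $\A$ is
$1,\beta,P,\beta P,P\beta$. The Adem relations $PP=2\cP^2$ and
$P\beta P=\beta\cP^2+\cP^2\beta$ give
\begin{align*}
\theta_i\cdot\beta&=(i+1)\,\beta P\beta, &
\theta_i\cdot P&=(i+2)\,\beta\cP^2-i\,\cP^2\beta,\\
\theta_i\cdot\beta P&=(i+1)\,\beta\cP^2\beta, &
\theta_i\cdot P\beta&=(i+2)\,\beta\cP^2\beta .
\end{align*}
Neither $\theta_i\cdot 1$ nor $\theta_i\cdot P$ vanishes. So in this range the
kernel of $\theta_i$ is spanned by $(i+2)\beta P-(i+1)P\beta=\theta_{i+1}$ if
$i<p-1$, and by $\beta$ and $\beta P$ if $i=p-1$.

Let $p=2$, and write $\Sq^{a,b}=\Sq^a\Sq^b$. The first row below is a basis of
$\A$ through degree $4$. The other rows follow from the Adem relations.
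\[
\renewcommand{\arraystretch}{1.25}
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccccccc}
a & 1 & \Sq^1 & \Sq^2 & \Sq^3 & \Sq^{2,1} & \Sq^4 & \Sq^{3,1}\\ \hline
\theta_0a & \Sq^3 & \Sq^{3,1} & 0 & \Sq^{5,1} & 0 & & \\
\theta_1a & \Sq^2 & \Sq^{2,1} & \Sq^{3,1} & \Sq^5+\Sq^{4,1} & 0 &
\Sq^6+\Sq^{5,1} & \Sq^{5,1}\\
\theta_2a & \Sq^{2,1} & 0 & \Sq^5+\Sq^{4,1} & 0 & \Sq^{5,1} & \Sq^{6,1} & 0
\end{array}
\]
In each row the nonzero entries are linearly independent. So the kernel of
$\theta_0$ through degree $3$ is spanned by $\theta_1$ and $\theta_1\beta$.
Through degree $4$, the kernel of $\theta_1$ is spanned by $\theta_2$, and that
of $\theta_2$ by $\beta$, $\beta P$ and $\beta P\beta$.
\end{proof}

Let $N$ be a module that is bounded below. Lifting a basis of $N/\A^+N$ gives a
surjection $F\to N$ from a free module, with kernel contained in $\A^+F$. We call
it a \emph{minimal cover}. The next statement is the main step of the proof.

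\begin{proposition}\label{step}
If $N$ is $m$-good, then the kernel $K$ of a minimal cover $F\to N$ is
$(m+q+1)$-good.
\end{proposition}

\begin{proof}
We may assume that $m=0$, so that the generators of $F$ have degree at least $0$.
Write $\bar x$ for the image in $N$ of $x\in F$. We check the three conditions of
Definition~\ref{good}.

(a) Since $F$ and $N$ are acyclic, so is $K$, by the long exact sequence in
$\beta$-homology.

(b) Let $r$ be a nonzero element of $K$ of least degree, and suppose that
$|r|\leq q$. Through degree $q$, the ideal $\A^+$ is spanned by $\beta$ and $P$.
Hence $r=\beta x+Py$ with $x,y\in F$ and $|y|\leq0$. Then $\beta r=\theta_0y$, so
$\theta_0\bar y=0$, and $\bar y\in\theta_1N$ by exactness. But $\theta_1N$ and
$K\subset\A^+F$ both vanish in degrees $\leq0$. Therefore $\bar y=0$, and then
$y=0$. It follows that $\beta r=0$, so $r\in\beta K$ by (a). This contradicts the
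choice of $r$.

(c) Let $r\in K$ satisfy $\theta_ir=0$ and $|r|\leq q+1+e_i$. Applying
Lemma~\ref{adem} to each summand of $F$, we get $r=\theta_{i+1}x$ with $x\in F$.
If $i+1=\ell$, then $\beta r=0$, so $r\in\beta K=\theta_\ell K$ by (a). Otherwise
$|x|\leq e_{i+1}$ by \eqref{degrees}, and $\theta_{i+1}\bar x=0$. By exactness of
$N$, there is $y\in F$ with $\bar x=\theta_{i+2}\bar y$. Then
$x-\theta_{i+2}y$ lies in $K$, and $r=\theta_{i+1}(x-\theta_{i+2}y)$.
\end{proof}

We now realize the minimal cover by a map of spectra.

\begin{proposition}\label{tower}
Let $X$ be a bounded below spectrum whose homotopy groups are finite $p$-groups,
and suppose that $H^*X$ is $m$-good. Let $s\geq0$, and let $Y$ be a spectrum with
$\pi_iY=0$ for $i\geq m+qs$. Then $p^s[X,Y]=0$.
\end{proposition}

\begin{proof}
By the Hurewicz theorem, the lowest nonzero homotopy group of $X$ is detected in
$H^*X$. So $X$ is $m$-connective, which settles the case $s=0$.

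Let $s>0$. Since $H^*X$ is finite in each degree, the generators of a minimal
cover define a map
\[ X\to G=\prod_j\Sigma^{d_j}H\F_p\simeq\bigvee_j\Sigma^{d_j}H\F_p \]
that induces the cover in cohomology. Its fiber $X'$ is again bounded below, with
finite $p$-groups as homotopy groups. The kernel of the cover is
$H^*(\Sigma X')$, so $H^*X'$ is $(m+q)$-good by Proposition~\ref{step}. In the
exact sequence
\[ [G,Y]\to[X,Y]\to[X',Y], \]
the first group is killed by $p$, and the last is killed by $p^{s-1}$ by
induction.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Let $X=\tau_{\geq1}S^0_{(p)}$. The cofiber sequence
$S^0_{(p)}\to H\Z_{(p)}\to\Sigma X$ identifies $H^*(\Sigma X)$ with the
positive-degree part of $\A/\A\beta$, which begins with $P$ in degree $q$. So
$H^*X$ vanishes below degree $q-1$, and it is acyclic by Lemma~\ref{acyclic}. It
is therefore $m$-good for $m=q-2-\epsilon$, since condition (c) then concerns
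only degrees in which $H^*X$ is zero.

Put $s=\floor{(n+2+\epsilon)/q}$, so that $m+qs>n$, and let $Y=\tau_{\leq n}X$.
By Proposition~\ref{tower}, $p^s$ kills $[X,Y]\cong[Y,Y]$.
\end{proof}

\section{Lower bounds}

For $k\geq1$, let $W_k=\CP^p\wedge\dots\wedge\CP^p$, with $k$ factors. Apart from
the base point, its cells have even dimensions from $2k$ to $2pk$, and there is a
single top cell.

\begin{lemma}\label{chern}
If a stable map $f\colon S^{2pk}\to W_k$ has degree $d$ on the top cell, then
$(p!)^k$ divides $d$.
\end{lemma}

\begin{proof}
Let $L$ be the Hopf bundle on $\CP^p$, and let $\xi\in\widetilde K^0(W_k)$ be the
external product of $k$ copies of $L-1$. Then
$\mathrm{ch}(\xi)=\prod_j(e^{x_j}-1)$, where $x_j$ is the first Chern class of
$L$ on the $j$th factor. Its component of degree $2pk$ is
$x_1^p\cdots x_k^p/(p!)^k$. Hence $\mathrm{ch}(f^*\xi)$ is $d/(p!)^k$ times a
generator of $\widetilde H^{2pk}(S^{2pk};\Z)$, and this class must be integral.
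\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $k=\floor{(n+1)/q}$, which we may assume is positive. The spectrum
\begin{equation}\label{example}
Z=\Sigma^{n+1-2pk}\Sigma^\infty W_k
\end{equation}
has its top cell in dimension $n+1$ and its bottom cell in dimension
$n+1-qk\geq0$. Let $d$ be the order of the identity of $\tau_{[1,n]}S^0$. By
Lemma~\ref{hur}, $d$ times a generator of $H_{n+1}(Z;\Z)\cong\Z$ lies in the
Hurewicz image. By Lemma~\ref{chern}, $p^k$ divides $d$.
\end{proof}

\section{The Hurewicz map}

We finish by recording what the two bounds say about the original question.

\begin{corollary}\label{hurcor}
Let $n\geq1$. Consider the kernel of the Hurewicz map in degree $n$ and its
cokernel in degree $n+1$.
\begin{enumerate}[(a)]
\item For every connective spectrum, the $p$-primary parts of both groups are
killed by $p^{\floor{(n+2+\epsilon)/q}}$.
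\item For each of the two groups, there is a finite connective spectrum for which
it contains an element of order $p^{\floor{(n+1)/q}}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Theorem~\ref{main} and Lemma~\ref{hur}. For (b), assume
again that $k=\floor{(n+1)/q}$ is positive, and let $Z$ be as in
\eqref{example}. Its cokernel in degree $n+1$ is a finite cyclic group, of order
divisible by $p^k$ by Lemma~\ref{chern}.

For the kernel, write $Z=Z'\cup_\alpha e^{n+1}$. The cells of $Z'$ have dimension
at most $n-1$, so $\alpha\in\pi_n(Z')$ has zero Hurewicz image. By
Lemma~\ref{hur} it has finite order, say $d$. Since $d\alpha=0$, some map
$S^{n+1}\to Z$ has degree $d$ on the top cell, and so $p^k$ divides $d$.
\end{proof}

\end{document}
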